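\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\Gamma}
\newcommand{\B}{\mathcal{B}}
\newcommand{\GB}{\Gamma_{\mathcal{B}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[The structure of cohomology basis graphs]{Graph products and the structure of cohomology basis graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

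\begin{document}

\begin{abstract}
Flores, Kahrobaei, Koberda and Le Coz proved that, for any basis of the first cohomology of a right-angled Artin group $A(\Gamma)$, the graph of nonvanishing cup products contains $\Gamma$. We extend this theorem to graph products of arbitrary finitely generated groups. For right-angled Artin groups we determine exactly which graphs occur, over every field and over $\mathbb Z$, answering two of their questions. We also prove a sharp lower bound for the number of extra edges, and we recover $\Gamma$ in polynomial time from an arbitrary finite presentation of $A(\Gamma)$. Finally, we show that the embedding theorem does not extend from $\Gamma$ to its flag complex.
\end{abstract}

\maketitle

\section{Introduction}

A right-angled Artin group determines its defining graph~\cite{Droms}, but an abstract copy of the group comes with no preferred generators, and the graph has to be found by other means. This paper studies how the graph is reflected in the cup products of an arbitrary basis of the first cohomology. We refer to~\cite{Koberda} for a survey of the dictionary between graphs and these groups.

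The cup product has been used to detect expansion~\cite{FKKexp} and Hamiltonicity~\cite{FKKham}. In the closely related setting of matrix spaces, isomorphism, matchings and connectivity are treated in~\cite{HQ,LQWWZ}. Our starting point is the embedding theorem of Flores, Kahrobaei, Koberda and Le Coz~\cite{FKKL}, which detects every property defined by forbidden subgraphs.

Here is the setting. Let $\G$ be a finite simplicial graph with vertex set $V$, let $n=|V|$, and let $\F$ be a field. The \emph{graph product} of groups $(G_v)_{v\in V}$ is the quotient of their free product in which $G_u$ commutes with $G_v$ whenever $u$ and $v$ are adjacent. When every $G_v$ is $\Z$, it is the right-angled Artin group $A(\G)$. If $G$ is a graph product and $\B$ is a basis of $H^1(G,\F)$, then the \emph{cohomology basis graph} $\GB$ has vertex set $\B$, and distinct classes are adjacent when their cup product is nonzero.

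\subsection{From the embedding theorem to an exact description}

Theorem 1.1 of~\cite{FKKL} states that for $G=A(\G)$, every $\GB$ contains $\G$ as a subgraph, not necessarily full. Our two main results strengthen it. The first allows arbitrary vertex groups.

\begin{thm}\label{thm:product}
Let $G$ be a graph product over $\G$ of groups $G_v$ with $H^1(G_v,\F)$ finite dimensional. Every basis $\B$ of $H^1(G,\F)$ has a partition $\B=\bigsqcup_{v\in V}\B_v$ such that:
\begin{enumerate}
\item restriction to $G_v$ maps $\B_v$ bijectively onto a basis of $H^1(G_v,\F)$;
\item if $u$ and $v$ are adjacent, then $b\smile b'\neq0$ for all $b\in\B_u$ and $b'\in\B_v$.
\end{enumerate}
\end{thm}

Thus $\GB$ contains the graph obtained by substituting a cohomology basis graph of $G_v$ for each vertex $v$ of $\G$. For $G_v=\Z$ this is the theorem of~\cite{FKKL}. Conclusion (1) on its own follows from the Laplace expansion; the content is that a single partition satisfies both conclusions.

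The second main result replaces the necessary condition $\G\subseteq\GB$ by a necessary and sufficient one. Two sets of vertices \emph{touch} if they meet or are joined by an edge. For $q\in\{2,3,\dots,\infty\}$, define a graph $\G[q]$ as follows. For each nonempty connected set $S\subseteq V$, take $(q-1)^{|S|-1}$ vertices $t$, and write $S(t)=S$. (For $q=\infty$, take one vertex if $|S|=1$ and countably many otherwise.) Join distinct vertices $t,t'$ when $S(t)$ and $S(t')$ touch.

A \emph{$q$--pattern} is a sequence $(I_1,\dots,I_n)$ of independent sets of $\G[q]$. Its \emph{graph} has vertices $1,\dots,n$, with $i$ adjacent to $j$ when $I_i\cup I_j$ is not independent. A \emph{transversal} of the pattern is a choice of $t_i\in I_i$ and $v_i\in S(t_i)$ for each $i$, such that the $t_i$ are distinct and the $v_i$ are distinct. We write $\cG(\G,R)$ for the set of isomorphism types of the graphs $\GB$, as $\B$ ranges over the bases of $H^1(A(\G),R)$.

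\begin{thm}\label{thm:exact}
Let $R$ be a field or $\Z$. Put $q=|R|$ if $R$ is finite, and $q=\infty$ otherwise.
\begin{enumerate}
\item If $q\geq3$, then $\cG(\G,R)$ consists exactly of the graphs of the $q$--patterns which have a transversal.
\item If $q=2$, then $\cG(\G,R)$ consists exactly of the graphs of the $2$--patterns which have an odd number of transversals.
\end{enumerate}
\end{thm}

Each transversal gives an embedding $v_i\mapsto i$ of $\G$ into the graph of the pattern, so this too contains the theorem of~\cite{FKKL}. It answers Question 1.6(3) of that paper, which asks which graphs between $\G$ and the complete graph occur. One cannot expect a criterion that is much easier to test, since for $q\geq 3$ the decision problem is NP--complete (Proposition~\ref{prop:np}). Question 1.6(1) of~\cite{FKKL} asks about the effect of the field. It turns out that the set of graphs is governed by the size of the field and not by its characteristic.

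\begin{cor}\label{cor:fields}
If $|\F|\leq|\F'|$, then $\cG(\G,\F)\subseteq\cG(\G,\F')\subseteq\cG(\G,\Z)$. If $|\F|\geq\max\{3,n-1\}$, then $\cG(\G,\F)=\cG(\G,\Z)$.
\end{cor}

The bound $n-1$ is optimal; see Example~\ref{ex:field}.

Next we make the embedding quantitative. Call a basis $\B$ of $H^1(A(\G),\F)$ \emph{minimal} if $\GB\cong\G$. Let $d(\B)$ be the least number of elements of $\B$ that must be replaced to obtain a minimal basis. If $\G$ is complete or has no edges, every basis is minimal. Otherwise, let $\delta(\G)$ be the least nonzero value of $|\lk(u)\setminus\st(v)|$ over $u,v\in V$. We write $e(\G)$ for the number of edges of $\G$.

\begin{thm}\label{thm:stable}
Suppose that $\G$ is neither complete nor edgeless. Every basis $\B$ of $H^1(A(\G),\F)$ admits an embedding $v\mapsto b_v$ of $\G$ into $\GB$ such that a single minimal basis contains all the $b_v$ with $\deg b_v<\deg v+\delta(\G)$. In particular, if $\B$ is not minimal then
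\[e(\GB)\geq e(\G)+\delta(\G)\cdot\max\{1,\,d(\B)/2\}.\]
\end{thm}

Both terms in the maximum are sharp, by Example~\ref{ex:sharp}. We also make the embedding effective. The reconstruction of $\G$ from the cup product in~\cite[Section 2.5]{FKKL} searches through all bases over $\F_2$, and has complexity $O(e^{n^2})$.

\begin{thm}\label{thm:algorithm}
Fix a finite field $\F$. Given the cup products of the elements of a basis $\B$ of $H^1(A(\G),\F)$, with $\G$ unknown, one can compute a minimal basis, the graph $\G$, and an embedding of $\G$ into $\GB$ in deterministic polynomial time. Moreover, $\G$ can be computed in polynomial time from any finite presentation of a group isomorphic to $A(\G)$.
\end{thm}

Hence the isomorphism problem for right-angled Artin groups given by arbitrary presentations is polynomial-time equivalent to graph isomorphism. That the input presents a right-angled Artin group is a promise, which by a theorem of Bridson~\cite{Bridson} cannot be checked algorithmically.

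The proof in~\cite{FKKL} sorts the terms of a determinant according to submatrices of rank one and shows that they cancel. It develops an argument from~\cite{FKKham}; He and Qiao~\cite{HQ} had used a cancellation of the same kind to show that the alternating bilinear map of a graph determines the graph. We instead split each class along the connected components of its support, and select a basis from the resulting pieces. The lemma that makes this work is a linear analogue of Servatius' centralizer theorem~\cite{Servatius}. For $G_v=\Z$, the rank-one phenomenon it expresses is present in~\cite{FKKL,HQ}, and earlier in the work of Ene, Herzog, Hibi and Qureshi~\cite{EHHQ}. The algorithm uses an algebra of derivations which, in characteristic zero, goes back to Dani and Mainkar~\cite{DM}. The idea of finding a hidden basis from derivations appears in work of Kayal~\cite{Kayal} and of Brooksbank, Kassabov and Wilson~\cite{BKW}.

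The subsets of $\B$ with nonzero cup product form a simplicial complex $L_\B$. For the basis dual to the vertices, this is the flag complex $L$ of $\G$. We will see that $L$ need not be a subcomplex of $L_\B$, which leaves the following open.

\begin{quest}
If $L_\B$ embeds topologically in $\mathbb R^d$ for some basis $\B$, must $L$ do so as well?
\end{quest}

Section~\ref{sec:background} collects the facts we need about linear algebra, cohomology and domination of vertices. The results above are proved in Section~\ref{sec:proofs}. Section~\ref{sec:examples} gives examples, including those which establish sharpness, and Section~\ref{sec:flag} treats flag complexes.

\section{Background}\label{sec:background}

\subsection{Notation and terminology}

The link $\lk(v)$ is the set of neighbours of $v$, and $\st(v)=\lk(v)\cup\{v\}$. A set of vertices is \emph{connected} if it spans a connected subgraph, and \emph{independent} if it spans no edge. We will use two elementary facts repeatedly.

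\begin{lem}\label{lem:select}
Let $b_1,\dots,b_m$ be a basis of a vector space, and write each $b_i$ as a finite sum of vectors. Then one can choose a summand $p_i$ of each $b_i$ so that $p_1,\dots,p_m$ is a basis.
\end{lem}

\begin{proof}
Some summand of $b_1$ lies outside the span of $b_2,\dots,b_m$. Replace $b_1$ by it, and continue with $b_2,\dots,b_m$ in turn.
\end{proof}

\begin{lem}\label{lem:diagonal}
Let $R$ be $\Z$ or a field with at least three elements, and let $M$ be a square matrix over $R$. There is a diagonal matrix $D$ with nonzero diagonal entries such that $M+D$ is invertible over $R$.
\end{lem}

\begin{proof}
We choose the entries $d_1,d_2,\dots$ so that every leading principal minor of $M+D$ is a unit. The $k$th minor has the form $d_k\alpha+\beta$, where $\alpha$ is the preceding minor (or $1$ if $k=1$) and $\beta$ does not depend on $d_k$. Since $\alpha$ is a unit and $R$ has at least two units, at least two values of $d_k$ are suitable. One of them is nonzero.
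\end{proof}

\subsection{Cohomology of graph products}

Let $G$ be a graph product over $\G$. Write $H=H^1(G,\F)=\mathrm{Hom}(G,\F)$ and $H_v=H^1(G_v,\F)$. Restriction identifies $H$ with $\bigoplus_vH_v$. For $a\in H$ we write $a_v$ for its component in $H_v$, and $\supp a=\{v\mid a_v\neq0\}$.

\begin{lem}\label{lem:kunneth}
If $a\smile b=0$ and $u,v$ are adjacent, then $a_u\otimes b_v=b_u\otimes a_v$ in $H_u\otimes H_v$.
\end{lem}

\begin{proof}
Pull back to $G_u\times G_v$. By the K\"unneth theorem, the cross product
\[H^2(G_u,\F)\oplus(H_u\otimes H_v)\oplus H^2(G_v,\F)\longrightarrow H^2(G_u\times G_v,\F)\]
is injective. The middle component of $a\smile b$ is $a_u\otimes b_v-b_u\otimes a_v$.
\end{proof}

For $G=A(\G)$, the \emph{vertex basis} $\{v^*\}$ of $H$ is dual to the vertices, and we regard $a_v$ as a scalar. The cohomology ring, over a field or over $\Z$, is the exterior algebra on the $v^*$ modulo the products $u^*v^*$ for nonadjacent $u,v$; see~\cite{Koberda}. In particular,
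\begin{equation}\label{eq:minor}
a\smile b=0\quad\Longleftrightarrow\quad a_ub_v=a_vb_u\ \text{ for every edge }\{u,v\}.
\end{equation}
The cup product $\bigwedge^2H\to H^2(A(\G),\F)$ is surjective, and its target has dimension $e(\G)$. Its kernel $K$ is spanned by the $u^*\wedge v^*$ with $u,v$ nonadjacent. If $v\mapsto b_v$ is an isomorphism $\G\to\GB$, then $v^*\mapsto b_v$ respects the relations of the cohomology algebra. The minimal bases are therefore the images of the vertex basis under graded algebra automorphisms.

\subsection{Domination}\label{ss:domination}

Write $u\preceq v$ if $\lk(u)\subseteq\st(v)$. This relation is familiar from the study of automorphisms of $A(\G)$, and the next lemma is standard~\cite{Servatius,CV}.

\begin{lem}\label{lem:domination}
The relation $\preceq$ is a preorder. Each of its equivalence classes is a clique or an independent set. Two distinct classes are joined by all possible edges or by none.
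\end{lem}

\begin{proof}
Let $u\preceq v\preceq w$ be distinct, and let $x\in\lk(u)$. If $x\neq v$, then $x\in\lk(v)\subseteq\st(w)$. If $x=v$, then $u\in\lk(v)\subseteq\st(w)$, so $w\in\lk(u)\subseteq\st(v)$, and again $x\in\st(w)$. Thus $\preceq$ is transitive. A vertex $x$ adjacent to one member of a class is adjacent to all members other than $x$. Applying this twice gives the remaining assertions.
\end{proof}

For $G=A(\G)$, define
\[\cA=\{X\in\End(H)\mid \supp Xv^*\subseteq\{u\mid u\preceq v\}\text{ for all }v\}.\]
By transitivity, $\cA$ is a unital associative algebra. Its elements are block triangular matrices, with one diagonal block for each equivalence class. Those whose diagonal blocks vanish form a nilpotent ideal $J$.

\subsection{Computing cup products}\label{ss:compute}

Let $G=\langle x_1,\dots,x_s\mid r_1,\dots,r_m\rangle$, let $Y$ be the presentation complex, and let $\partial\colon\F_2^s\to\F_2^m$ be given by the exponent sums of the relators. Then $H^1(G,\F_2)=\ker\partial$, and $H^2(G,\F_2)$ injects into $H^2(Y,\F_2)=\operatorname{coker}\partial$. For $a,b\in H^1(G,\F_2)$, the class $a\smile b$ is that of the pullback of the Heisenberg extension along $(a,b)\colon G\to\F_2^2$. Its image in $\operatorname{coker}\partial$ is therefore represented by the upper right entries of the relators under the substitution
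\[x_i\longmapsto\begin{pmatrix}1&a(x_i)&0\\0&1&b(x_i)\\0&0&1\end{pmatrix}.\]
This is the classical formula for cup products in terms of the Magnus expansion; cf.~\cite{SW}. So a basis of $H^1(G,\F_2)$ and its cup products can be computed in time polynomial in the length of the presentation.

\section{Connected pieces and the proof of the main results}\label{sec:proofs}

\subsection{Pieces}

Let $G$ be a graph product and let $a\in H$. A \emph{piece} of $a$ is a class $\sum_{v\in S}a_v$, where $S$ is a connected component of $\supp a$. Thus $a$ is the sum of its pieces, and the supports of two different pieces of $a$ do not touch.

\begin{lem}\label{lem:key}
Suppose that $a\smile b=0$. Let $p$ and $p'$ be pieces of $a$ and $b$ respectively. If some $u\in\supp p$ is adjacent to some $v\in\supp p'$, then $p$ and $p'$ are proportional.
\end{lem}

\begin{proof}
Put $S=\supp p$. By Lemma~\ref{lem:kunneth}, we have $b_u\otimes a_v=a_u\otimes b_v\neq0$. Hence $b_u=\lambda a_u$ for some $\lambda\neq0$. Also $a_v\neq0$, so that $v\in S$.

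Put $c=b-\lambda a$. Then $a_x\otimes c_y=c_x\otimes a_y$ for all adjacent $x,y$. So if $x\in S$ and $c_x=0$, then $c_y=0$ for every neighbour $y$ of $x$. Since $c_u=0$ and $S$ is connected, $c$ vanishes on $S$ and at every vertex adjacent to $S$. At all these vertices $b$ agrees with $\lambda a$, so $S$ is a component of $\supp b$. It contains $v$, and therefore $p'=\lambda p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
By Lemma~\ref{lem:select}, we can choose a piece $p(b)$ of each $b\in\B$ so that the family $(p(b))_{b\in\B}$ is a basis. Apply the same lemma to the sums $p(b)=\sum_vp(b)_v$. We obtain a vertex $v(b)$ for each $b$, such that the vectors $p(b)_{v(b)}$ form a basis of $\bigoplus_vH_v$. Let $\B_v=\{b\mid v(b)=v\}$.

The vectors $p(b)_v$ with $b\in\B_v$ form a basis of $H_v$. For such a $b$ we have $v\in\supp p(b)$, and so $p(b)_v=b_v$. This proves (1). Let $u,v$ be adjacent, let $b\in\B_u$ and let $b'\in\B_v$. If $b\smile b'=0$, then $p(b)$ and $p(b')$ are proportional by Lemma~\ref{lem:key}, contrary to their choice. This proves (2).
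\end{proof}

For the rest of this section, $G=A(\G)$.

\subsection{Which graphs occur}

\begin{lem}\label{lem:criterion}
We have $a\smile b=0$ if and only if, whenever a piece of $a$ and a piece of $b$ have touching supports, they are proportional.
\end{lem}

\begin{proof}
By~\eqref{eq:minor}, the product of two classes vanishes if they are proportional or if their supports do not touch. So the condition is sufficient, by bilinearity. Conversely, if two connected sets touch, then either a vertex of one is adjacent to a vertex of the other, or both are the same singleton. Lemma~\ref{lem:key} handles the first case, and $\dim H_v=1$ handles the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By~\eqref{eq:minor}, a basis over $\Z$ is a basis over $\Q$ with the same graph. When $R=\Z$, we understand lines and proportionality over $\Q$.

Let $\B=\{b_1,\dots,b_n\}$ be a basis. For finite $q$, the classes with support $S$ span exactly $(q-1)^{|S|-1}$ lines, and for every $q$ there is only one such line when $|S|=1$. We may therefore label the lines spanned by pieces of the $b_i$ by distinct vertices of $\G[q]$, so that the line labelled $t$ has support $S(t)$. Let $I_i$ be the set of labels of the pieces of $b_i$. This is a $q$--pattern, and its graph is $\GB$ by Lemma~\ref{lem:criterion}. The pieces $p(b_i)$ and vertices $v(b_i)$ from the proof of Theorem~\ref{thm:product} give a transversal.

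Conversely, let $(I_1,\dots,I_n)$ be a $q$--pattern, and put $T=\bigcup I_i$. Suppose we have pairwise nonproportional classes $x_t$ for $t\in T$, with $\supp x_t=S(t)$. Put
\begin{equation}\label{eq:realize}
b_i=\sum_{t\in I_i}c_{it}x_t,\qquad c_{it}\neq0.
\end{equation}
Since $I_i$ is independent, the summands are the pieces of $b_i$. By Lemma~\ref{lem:criterion}, $b_i\smile b_j\neq0$ exactly when $I_i\cup I_j$ is not independent. It remains to decide when the $b_i$ can be made a basis.

If $q=2$ there is no choice: $x_t=\sum_{v\in S(t)}v^*$ and $c_{it}=1$. In particular, the pattern of a basis returns that basis. We have
\[\det(b_1,\dots,b_n)=\sum_{t_1\in I_1,\dots,t_n\in I_n}\det(x_{t_1},\dots,x_{t_n}).\]
A term with a repeated $t_i$ vanishes. Any other term is, modulo $2$, the number of ways of choosing distinct $v_i\in S(t_i)$. So the determinant is the number of transversals modulo $2$, which proves (2).

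Now let $q\geq3$, and let $(t_i,v_i)_i$ be a transversal. Put
\[x_{t_i}=d_iv_i^*+\sum_{v\in S(t_i)\setminus\{v_i\}}v^*.\]
By Lemma~\ref{lem:diagonal}, there are nonzero $d_i$ for which $x_{t_1},\dots,x_{t_n}$ is a basis over $R$. These classes have the required supports and are pairwise nonproportional. For each $S$ there are at least as many lines with support $S$ as there are $t\in T$ with $S(t)=S$. So the remaining $x_t$ can be chosen on distinct unused lines. In~\eqref{eq:realize}, take $c_{it}=1$ for $t\neq t_i$. The matrix of the $b_i$ in the basis $(x_{t_j})$ is then a fixed matrix plus the diagonal matrix with entries $c_{it_i}$. A second application of Lemma~\ref{lem:diagonal} makes it invertible, which proves (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fields}]
For $q\leq q'$, every $q$--pattern is a $q'$--pattern with the same graph and the same transversals. This gives the inclusions, and also the equality for infinite fields.

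Let $q=|\F|\geq\max\{3,n-1\}$ be finite, and let $\B$ be a basis over $\Q$. We must realize $\GB$ over $\F$, and we may assume that $\G$ has an edge. If $\GB$ is complete, choose $n\leq q+1$ pairwise nonproportional vectors in $\F^2$. They are the rows of an $n\times2$ matrix of rank two. Extend it to an invertible matrix in which these two columns are indexed by the ends of an edge. The rows form a basis whose graph is complete.

Suppose that $\GB$ is not complete. We will arrange that, for each connected $S$, the pieces of elements of $\B$ with support $S$ span at most $(q-1)^{|S|-1}$ different lines. The pattern of $\B$ can then be labelled in $\G[q]$, and Theorem~\ref{thm:exact} finishes the proof. The case $|S|=1$ is clear. Each element of $\B$ has at most one piece with support $S$, and $n\leq q+1\leq(q-1)^2$, which settles the case $|S|\geq3$. For an edge $S=\{u,v\}$, it suffices to have at most $n-2$ lines.

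If $S$ is a component of $\G$, apply an element of $\mathrm{GL}_2(\Q)$ to the coordinates $u,v$ so that two elements of $\B$ restrict on $S$ to $u^*$ and $v^*$. This does not change $\GB$ or the pieces outside $S$, and it leaves at most $n-2$ pieces with support $S$.

If $S$ is not a component, then some $z\notin S$ is adjacent to, say, $u$. Suppose that $n-1$ elements of $\B$ have pairwise nonproportional pieces with support $S$. These elements are pairwise adjacent in $\GB$, nonzero at $u$, and zero at $z$. The last element of $\B$ must then be nonzero at $z$, so it is adjacent to all the others by~\eqref{eq:minor}. This makes $\GB$ complete, a contradiction.
\end{proof}

\subsection{Bases with few extra edges}

\begin{lem}\label{lem:degree}
Let $b$ belong to a basis $\B$, and let $u,v\in\supp b$, possibly equal. Then
\[\deg b\geq\dim(b\smile H)\geq\deg v+|\lk(u)\setminus\st(v)|.\]
\end{lem}

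\begin{proof}
The products of $b$ with its neighbours in $\GB$ span $b\smile H$, which gives the first inequality. For the second, let $c$ be supported in $U=\lk(v)\cup(\lk(u)\setminus\st(v))$, with $b\smile c=0$. We must show that $c=0$. As $c_v=0$ and $b_v\neq0$, equation~\eqref{eq:minor} shows that $c$ vanishes on $\lk(v)$. Either $u\in\lk(v)$ or $u\notin U$, so $c_u=0$. As $b_u\neq0$, the class $c$ also vanishes on $\lk(u)$.
\end{proof}

\begin{lem}\label{lem:unit}
If $X\in\cA$ is invertible, then $\{Xv^*\mid v\in V\}$ is a minimal basis.
\end{lem}

\begin{proof}
Let $v,w$ be distinct and nonadjacent, and suppose that some $x\preceq v$ is adjacent to some $y\preceq w$. Then $y\in\st(v)$. If $y\neq v$, then $v\in\lk(y)\subseteq\st(w)$, which is false. So $y=v$, and likewise $x=w$, contradicting the choice of $v,w$. It follows from~\eqref{eq:minor} that $Xv^*\smile Xw^*=0$. Thus the graph of the basis is a subgraph of $\G$. It has at least $e(\G)$ edges, because the products of basis elements span $H^2(A(\G),\F)$.
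\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By Lemma~\ref{lem:domination}, $A(\G)$ is a graph product of the groups $A(C)$, where $C$ ranges over the equivalence classes of $\preceq$. There are at least two classes, so $\delta(\G)$ is defined. Apply Theorem~\ref{thm:product} to this graph product, obtaining a partition $\B=\bigsqcup_C\B_C$. The restrictions of the elements of $\B_C$ to $C$ form an invertible matrix. A nonzero term of its determinant gives a labelling $\B_C=\{b_v\mid v\in C\}$ with $v\in\supp b_v$.

The map $v\mapsto b_v$ is an embedding. Indeed, edges between different classes are preserved by Theorem~\ref{thm:product}(2). If a class $C$ contains an edge, then it is a clique, and two elements with linearly independent restrictions to $C$ have nonzero product by~\eqref{eq:minor}.

Call $v$ \emph{good} if $u\preceq v$ for all $u\in\supp b_v$. If $v$ is not good, then $\deg b_v\geq\deg v+\delta(\G)$ by Lemma~\ref{lem:degree}. Define $X\in\cA$ by letting $Xv^*$ be $b_v$ when $v$ is good, and the part of $b_v$ supported on the class of $v$ otherwise. The diagonal blocks of $X$ are invertible by Theorem~\ref{thm:product}(1), so $X$ is invertible. By Lemma~\ref{lem:unit}, the $b_v$ with $v$ good all lie in one minimal basis.

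Consequently at least $d(\B)$ vertices are not good. For each of them, $b_v$ meets at least $\delta(\G)$ edges of $\GB$ outside the image of $\G$. Each such edge is counted at most twice, and the inequality follows.
\end{proof}

\subsection{Reconstruction in polynomial time}

For $X\in\End(H)$, let $D_X$ be the endomorphism of $\bigwedge^2H$ given by $D_X(a\wedge b)=Xa\wedge b+a\wedge Xb$. The next lemma describes $\cA$ without reference to the vertex basis.

\begin{lem}\label{lem:derivation}
We have $\cA=\{X\in\End(H)\mid D_XK\subseteq K\}$.
\end{lem}

\begin{proof}
The condition $D_XK\subseteq K$ says that $Xv^*\smile w^*+v^*\smile Xw^*=0$ for all distinct nonadjacent $v,w$. The first term involves only edges at $w$, and the second only edges at $v$. No edge is of both kinds, so the terms must vanish separately. Thus the condition says that no $u\in\supp Xv^*$ is adjacent to any $w\notin\st(v)$. This means that $u\preceq v$.
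\end{proof}

\begin{lem}\label{lem:split}
Let $\F$ be a fixed finite field. Given a basis of $\cA$ and an idempotent $\varepsilon\in\cA$ of rank at least two, written as matrices in any basis of $H$, one can write $\varepsilon$ in polynomial time as a sum of two nonzero orthogonal idempotents of $\cA$.
\end{lem}

\begin{proof}
We first describe the algebra $\cR=\varepsilon\cA\varepsilon$, acting on $W=\varepsilon H$. Let $s$ be the block diagonal part of $\varepsilon$ in the vertex basis; it is an idempotent of $\cA$. The element $g=s\varepsilon+(1-s)(1-\varepsilon)$ lies in $1+J$, so it is a unit of $\cA$, and $g\varepsilon=sg$. Diagonalizing each block of $s$, we see that a unit of $\cA$ conjugates $\varepsilon$ to the coordinate projection onto some $U\subseteq V$. In a suitable basis of $W$, therefore, $\cR$ is the block triangular algebra defined by the restriction of $\preceq$ to $U$.

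We do not know this basis, but by solving linear equations we can compute
\begin{align*}
N&=\{X\in\cR\mid \tr(XY)=0\text{ for all }Y\in\cR\},\\
Z&=\{X\in\cR\mid XY-YX\in N\text{ for all }Y\in\cR\}.
\end{align*}
Testing against matrix units shows, in any characteristic, that $N$ consists of the elements whose diagonal blocks vanish. Hence $Z$ consists of those whose diagonal blocks are scalar.

If $Z=\F\varepsilon+N$, then there is only one block and $\cR=\End(W)$. In this case let $\varepsilon'\in\cR$ be any projection of rank one. Otherwise choose $X\in Z\setminus(\F\varepsilon+N)$. Its eigenvalues on $W$ lie in $\F$ and are not all equal. Find one of them, $\lambda$, by trying the elements of $\F$. Let $\varepsilon'$ be the projection of $W$ onto the kernel of $(X-\lambda)^n$ along its image. It is a polynomial in $X$, so it lies in $\cR$. In both cases $\varepsilon=\varepsilon'+(\varepsilon-\varepsilon')$ is the required decomposition.
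\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
From the given products we compute $K$. By Lemma~\ref{lem:derivation}, we then obtain $\cA$ by solving a linear system of polynomial size. Starting from the identity and applying Lemma~\ref{lem:split} a total of $n-1$ times, we obtain orthogonal idempotents $\varepsilon_1,\dots,\varepsilon_n\in\cA$ of rank one with sum $1$. Let $c_i$ span the image of $\varepsilon_i$, and let $\mathcal C=\{c_1,\dots,c_n\}$.

For $i\neq j$, the operator $D_{\varepsilon_i}D_{\varepsilon_j}$ is the coordinate projection of $\bigwedge^2H$ onto the line spanned by $c_i\wedge c_j$, and it preserves $K$. Hence $K$ is spanned by the $c_i\wedge c_j$ which it contains. It follows that $\G_{\mathcal C}$ has $\binom n2-\dim K=e(\G)$ edges. It contains $\G$ by Theorem~\ref{thm:product}, so $\mathcal C$ is minimal and we have found $\G$.

A minimal basis is the image of the vertex basis under an automorphism of the cohomology algebra. We may therefore write $\B$ in terms of $\mathcal C$ and follow the proof of Theorem~\ref{thm:product} with $\mathcal C$ as the vertex basis. Each of the two uses of Lemma~\ref{lem:select} takes at most $n^2$ tests of linear independence. This gives the embedding. The assertion about presentations follows by taking $\F=\F_2$ and using Subsection~\ref{ss:compute}.
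\end{proof}

\section{Some examples}\label{sec:examples}

We begin with an application of Theorem~\ref{thm:product} outside the class of right-angled Artin groups, and then show that our bounds are sharp.

\begin{ex}
Let each $G_v$ be the fundamental group of a closed orientable surface of genus $g_v$. Form a graph $\Lambda$ by replacing each vertex $v$ of $\G$ with $g_v$ disjoint edges, and each edge of $\G$ with a complete bipartite graph. The cup product on $H_v$ is a nondegenerate alternating form, so in any basis its Pfaffian has a nonzero term. Thus every cohomology basis graph of $G_v$ has a perfect matching. By Theorem~\ref{thm:product}, every cohomology basis graph of the graph product contains $\Lambda$. A union of symplectic bases has graph exactly $\Lambda$, since classes at nonadjacent vertices $u,v$ are pulled back from $G_u*G_v$, where their product vanishes.
\end{ex}

\begin{ex}\label{ex:field}
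Let $\G$ consist of one edge and $n-2$ isolated vertices. Then $\GB$ is complete exactly when the restrictions of the elements of $\B$ to the edge span $n$ different lines of $\F^2$. So the complete graph occurs if and only if $|\F|\geq n-1$. The equality in Corollary~\ref{cor:fields} therefore fails for every field with fewer than $n-1$ elements.
\end{ex}

\begin{ex}\label{ex:sharp}
For any $\G$ as in Theorem~\ref{thm:stable}, choose $u,v$ with $|\lk(u)\setminus\st(v)|=\delta(\G)$. Replacing $v^*$ by $v^*+u^*$ in the vertex basis adds exactly $\delta(\G)$ edges.

For the other term, fix $t\geq1$ and take sets $P_1,P_2,P_3,P_4$ of sizes $t,t+1,t+1,t$. Let $\G$ be the bipartite graph in which $P_i$ is completely joined to $P_{i+1}$ for $i=1,2,3$. If $u,v$ lie on the same side, then $\lk(u)\setminus\st(v)$ is empty, $P_1$ or $P_4$. If not, it is $\lk(u)\setminus\{v\}$, which has at least $t$ elements. Thus $\delta(\G)=t$.

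Fix $y\in P_3$ and $z\in P_2$. Obtain $\B$ from the vertex basis by replacing $v^*$ with $v^*+y^*$ for $v\in P_1$, and with $v^*+z^*$ for $v\in P_4$. Then $\GB=K_{2t+1,2t+1}$, which has $e(\G)+t^2$ edges. By Lemma~\ref{lem:degree}, every $b\in\B$ has $\dim(b\smile H)\geq2t+1$, whereas a minimal basis has $2t$ elements with $\dim(b\smile H)\leq t+1$. So $d(\B)=2t$, and $e(\GB)=e(\G)+\delta(\G)d(\B)/2$.
\end{ex}

Disjoint unions of edges already show that the criterion of Theorem~\ref{thm:exact} is hard to test.

\begin{prop}\label{prop:np}
Fix a field $\F\neq\F_2$. The problem of deciding, for given graphs $\G$ and $\Lambda$, whether $\Lambda\in\cG(\G,\F)$ is NP--complete.
\end{prop}

\begin{proof}
A pattern involves at most $n^2$ vertices of $\G[q]$, so a pattern with a transversal is a certificate of polynomial size. For hardness we use Orlin's theorem~\cite{Orlin} that it is NP--complete to decide whether the edges of a bipartite graph $\Theta$ can be covered by at most $k$ complete bipartite subgraphs. We may assume that $1\leq k\leq e(\Theta)$. Form $\Lambda$ by replacing each vertex of $\Theta$ with $2k$ pairwise nonadjacent copies, and each edge with a complete bipartite graph. Let $\G$ consist of $k$ disjoint edges and enough isolated vertices to have the same number of vertices as $\Lambda$.

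By~\eqref{eq:minor}, any $\GB$ is a union of $k$ complete multipartite subgraphs and some isolated vertices. If $\GB\cong\Lambda$, these subgraphs are bipartite, and they restrict to a cover of a copy of $\Theta$.

Conversely, take a cover of $\Theta$ by exactly $k$ complete bipartite subgraphs with nonempty sides, allowing repetitions, and lift it to $\Lambda$. Each of the $2k$ sides has at least $2k$ elements, so the sides have distinct representatives. By Lemma~\ref{lem:diagonal}, there are $2k$ linearly independent column vectors whose supports are these sides. Assign the two columns of the $i$th subgraph to the ends of the $i$th edge of $\G$, and extend to an invertible matrix. Its rows form a basis with graph $\Lambda$.
\end{proof}

\section{Flag complexes and the cohomology basis graph}\label{sec:flag}

We finish by asking whether an embedding of $\G$ into $\GB$ can also preserve the products of three or more classes. This is possible for disjoint cliques.

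\begin{prop}
Let $Q_1,\dots,Q_k$ be pairwise disjoint cliques of $\G$, and let $\B$ be a basis of $H^1(A(\G),\F)$. There is an embedding of $\G$ into $\GB$ which takes each $Q_j$ to a simplex of $L_\B$.
\end{prop}

\begin{proof}
Adding singletons, we may assume that the $Q_j$ partition $V$. Choose the pieces $p(b)$ as in the proof of Theorem~\ref{thm:product}. Apply Lemma~\ref{lem:select} to their decompositions along the $Q_j$, and then to the decompositions of the chosen summands along single vertices. This gives a labelling $\B=\{b_v\}$ with $v\in\supp p(b_v)$, which is an embedding as before. Moreover, the classes $p(b_v)$ with $v\in Q_j$ have linearly independent restrictions to $Q_j$. A clique meets at most one component of $\supp b_v$, so these are also the restrictions of the $b_v$. Their product is therefore nonzero on the free abelian group $A(Q_j)$.
\end{proof}

For overlapping cliques the statement fails, already in dimension two. Our construction uses the $4\times4$ matrix of~\cite[Example 4.2]{FKKL}.

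\begin{prop}
There is a graph $\G$ with two-dimensional flag complex $L$ such that, over every field, there is a basis $\B$ for which $L$ is not isomorphic to a subcomplex of $L_\B$.
\end{prop}

\begin{proof}
Start with the square whose edges are
\[e_1=\{u_1,u_2\},\quad e_2=\{u_3,u_4\},\quad e_3=\{u_2,u_4\},\quad e_4=\{u_1,u_3\}.\]
For $1\leq k\leq4$, add a vertex $z_k$ adjacent to both ends of $e_k$ and to $3k+3$ new leaves. Obtain $\B$ from the vertex basis by replacing the $u_i^*$ with
\[b_1=u_1^*+u_2^*,\quad b_2=u_1^*+u_2^*+u_3^*+u_4^*,\quad b_3=u_3^*,\quad b_4=u_2^*+u_3^*+u_4^*.\]
This change of basis has determinant $\pm1$.

Suppose that $\phi\colon L\to L_\B$ is an injective simplicial map. In $\GB$, the duals of the leaves have degree $1$, the $b_i$ have degree at most $7$, and $z_j^*$ has degree at most $3j+7$. Since $z_k$ has degree $3k+5$ in $\G$, we have $\phi(z_k)=z_j^*$ for some $j\geq k$. Injectivity forces $\phi(z_k)=z_k^*$ for all $k$. The $u_i$ have degree $4$, so they are mapped onto the $b_i$.

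The only triangle of $\G$ containing $z_k$ is $e_k\cup\{z_k\}$. So $z_k^*\smile b_i\smile b_j\neq0$ exactly when $b_i$ and $b_j$ have linearly independent restrictions to $e_k$. This leaves the following possibilities:
\begin{align*}
\phi(e_1)&=\{b_1,b_4\}\text{ or }\{b_2,b_4\},\\
\phi(e_2)&=\{b_2,b_3\}\text{ or }\{b_3,b_4\},\\
\phi(e_3)&=\{b_1,b_2\}\text{ or }\{b_1,b_4\}.
\end{align*}
Since $e_1$ and $e_2$ are disjoint, $\phi(e_1)=\{b_1,b_4\}$. Hence $\phi(e_3)=\{b_1,b_2\}$ and $\phi(e_4)=\{b_3,b_4\}$. But $b_3$ and $b_4$ both restrict to $u_3^*$ on $e_4$, so the triangle $e_4\cup\{z_4\}$ is not mapped to a simplex of $L_\B$.
\end{proof}

\end{document}
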